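# Flow Matching Beyond Massless Constituents: Generating Jets with Particle Masses, Trajectory Displacement and Exact Conservation Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a permutation-equivariant flow matching model for all 14 constituent features of JetClass, including the energy. For any network weights, each generated constituent lies on the mass shell of its species, and the jet has exactly the requested four-momentum, charge and composition. The central ingredient is a linear-cost map from Gaussian noise to massive $N$-body phase space. We prove that a rejection step makes its output exactly uniform, with an efficiency of at least 10% for all $N\ge3$ and at least 50% for $N\ge13$, for arbitrary masses. As a result, the constraints add only a bounded amount of information to the learning problem. We also bound the AUC of every real-versus-generated classifier in terms of the training loss. All results are analytical, and no network has been trained.

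## I. Introduction

Generative models for jets have gradually come to describe more of the information recorded for each constituent. Birk et al. [1] trained the EPiC-FM model [2] on the ten jet types of JetClass [3] and added particle-ID and trajectory displacement to the kinematics. Their constituents are massless, their discrete features are obtained by rounding, and momentum conservation is left to the network.

Later work has addressed these points separately. Multimodal flows treat particle-ID as a discrete variable [4]. JetFUEL keeps each constituent on a regulated mass shell but does not constrain the sum of the momenta [5]. OmniX passes the missing four-momentum to an autoregressive network as an input [6]. Closest to our work, Bogorad et al. [7] conserve four-momentum exactly by running the model in the auxiliary space of the RAMBO algorithm [8]. Their construction is for massless kinematics, and they note that rescaling does not produce uniform phase space once masses are present.

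This obstacle is familiar from Monte Carlo integration. Massive RAMBO, MAMBO [9] and NUPHAZ [10] produce weighted events, while REGGAE [11] approaches uniformity through repeated collisions. MAMBO in particular was designed for many heavy particles. However, we know of no proof for these generators of an unweighting efficiency that is uniform in the multiplicity and the masses.

In this work, we give a map with such a guarantee and build a jet generator on it. We draw thermal momenta and adjust their *temperature*, at fixed random numbers, until the jet mass is reached. Tuning a parameter to meet a constraint is a known idea from conditional Monte Carlo [12]. Our contributions are its relativistic realization, the uniform efficiency bound, and the resulting guarantees for jets with all features.

Section II defines the target distribution and Section III the model. The guarantees follow in Section IV, and Section V summarizes them together with their limitations. Technical steps are proved in the appendices.

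## II. Dataset

In JetClass, charged hadrons carry pion, kaon or proton masses, and taggers are sensitive to this information [13]. We therefore label each constituent by a species $\alpha$ from a fixed finite list, such as $\gamma,h^0,e^\pm,\mu^\pm,\pi^\pm,K^\pm,p,\bar p$. The species determines the mass, the charge and the five particle-ID flags.

The model is conditioned on jet features $c$: the jet type, the number $N_\alpha$ of constituents of each species, and the sum $p_J$ of their four-momenta. We write
$$N=\sum_\alpha N_\alpha,\qquad M^2=p_J^2,\qquad m=\sum_i m_i,$$
and assume $N\ge3$ and $M>m$. As in Ref. [1], the jet features are supplied by a separate low-dimensional model. Table I lists the constituent features.

**Table I.** Constituent features and the latent coordinates that generate them.

| Category | Features | Latent coordinates |
|---|---|---|
| Particle identification | charge, five flags | $o_i\in\mathbb R$ |
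| Kinematics | three-momentum, energy | $\mathbf g_i\in\mathbb R^3$ |
| Trajectory displacement | $d_0,d_z,\sigma_{d_0},\sigma_{d_z}$ | $\mathbf w_i\in\mathbb R^4$ |

We call a jet *physical* if it has the composition and four-momentum specified by $c$, all constituents are on shell, neutral constituents have zero displacement features, and charged constituents have positive uncertainties.

A reference distribution $\Phi_c$ on physical jets is defined in three steps:

1. The species labels are arranged uniformly at random.
2. The momenta follow the normalized phase-space measure
$$d\Phi=\frac1V\,\delta^4\Big(\sum_ip_i-p_J\Big)\prod_i\frac{d^3p_i}{2p_i^0}.\tag{1}$$
3. Each displacement feature is drawn independently from a fixed one-dimensional law for its species, for example a fit to the training marginal. These laws may have atoms. They are point masses at zero for neutral species, and they have positive support for the uncertainties of charged species.

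Let $P$ be the distribution of real jets given $c$, with the constituents in random order. Our assumption on the data is
$$I=\mathrm{KL}(P\|\Phi_c)<\infty .\tag{2}$$
No smoothness is required. Floating-point rounding is neglected throughout.

## III. Model

The model consists of a fixed decoder $D$ from latent points $z=(o_i,\mathbf g_i,\mathbf w_i)_{i\le N}$ to jets, a stochastic encoder, and a network acting on $z$. The standard normal distribution on the latent space is denoted by $\mathcal N$.

**Species and displacement.** The decoder ranks the $o_i$ and assigns the lowest $N_1$ to the first species, the next $N_2$ to the second, and so on. Each component of $\mathbf w_i$ is passed through the normal distribution function and then through the quantile function of its reference law.

**Momenta.** At temperature $e^s$, consider the single-particle law proportional to $e^{-T_i/e^s}d^3k_i/2E_i$, where $T_i=E_i-m_i$. The kinetic energy then has density proportional to
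$$\sqrt{T_i(T_i+2m_i)}\;e^{-T_i/e^s}.\tag{3}$$
Let $T_i(s)$ be the quantile of this density at the level that $|\mathbf g_i|^2$ has in the $\chi^2_3$ distribution. Let $k_i(s)$ be the on-shell momentum with this kinetic energy and the direction of $\mathbf g_i$. We define
$$(E,\mathbf K)=\sum_ik_i,\qquad W=\sqrt{E^2-\mathbf K^2},\qquad T=\sum_iT_i,\qquad t=M-m .$$

We call a solution of $W(s)=M$ a *root*. At a root, we set
$$y=\frac{E-M}{T}=1-\frac tT,\qquad j=\frac1T\frac{dW}{ds},\qquad \ell(y)=\max\Big\{0,\,1-\frac{\sqrt y}2-\frac{3y}2\Big\}.\tag{4}$$
Here $y\in[0,1)$ is the fraction of the kinetic energy that is due to collective motion, and $\ell$ vanishes for $y\ge4/9$.

The decoder searches the interval $[s_0,s_1]$ given by $T(s_0)=t$ and $T(s_1)=9t/5$. Note that $W(s_0)\le E(s_0)=M$.

- If $W(s_1)\ge M$, it finds the root by bisection and boosts the $k_i$ to their rest frame. We show below that this root is unique.
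- Otherwise, it boosts the $k_i(s_1)$ to their rest frame and rescales the three-momenta by the common factor that makes the energies sum to $M$.

A final boost gives the jet the four-momentum $p_J$. We define an acceptance probability by $A=\ell(y)/j$ in the first case and $A=0$ in the second. It is needed only to encode training data, so no generated jet is rejected.

**Encoder.** To encode a jet, we first draw fresh Gaussian vectors, accepting each draw with probability $A$, and keep $(s,\mathbf K)$ from the first accepted draw. We boost the rest-frame momenta of the jet to total three-momentum $\mathbf K$ and invert the quantile map at temperature $e^s$, which gives the $\mathbf g_i$. Borrowing the auxiliary variables from a fresh event follows the massless procedure of Ref. [7].

For the $o_i$, we sort $N$ fresh normal variables into species blocks and distribute each block randomly among the constituents of that species. The $\mathbf w_i$ are obtained by inverting their quantile maps, with a uniformly random level within any atom. We write $\mu$ for the distribution of encoded real jets.

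**Training and generation.** We use the trigonometric flow matching path [14]. For $Z\sim\mu$ and independent $\xi\sim\mathcal N$, the noisy point and its target velocity are
$$Z_r=\sqrt r\,Z+\sqrt{1-r}\,\xi,\qquad V_r=\sqrt{1-r}\,Z-\sqrt r\,\xi .$$
Fix $\delta\in(0,1)$ and an integer $n\ge1$. Set $r_k=1-\delta^{k/n}$ for $0\le k\le n$, $r_{n+1}=1$, and $h_k=r_{k+1}-r_k$. A permutation-equivariant network $\hat v_k$, conditioned on $c$, is trained with the loss
$$\mathcal L=\sum_{k=0}^n\frac{h_k}{1-r_k}\,\mathbb E\,\big|\hat v_k(Z_{r_k})-V_{r_k}\big|^2 .\tag{5}$$
The first output $\hat v_0$ depends on $c$ only. To generate a jet, we start from $X_0=0$ and iterate
$$X_{k+1}=X_k+\frac{h_k}{\sqrt{1-r_k}}\,\hat v_k\big(X_k/\sqrt{r_k}\big)+\sqrt{h_k}\,\xi_k\tag{6}$$
with independent $\xi_k\sim\mathcal N$. The output is $D(X_{n+1})$, and we call its distribution $Q$.

At fixed width, EPiC layers have a cost linear in $N$. The same holds for the decoder at fixed precision, since it needs only a fixed number of rank selections and scalar root searches.

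## IV. Results

We first verify the constraints, then establish the phase-space guarantee, and finally turn to the classifier test.

### A. Jet constituent modeling

Two estimates control the temperature adjustment. They are proved in Appendices A and B.

**Lemma 1.** For every mass and quantile level, $\lambda_i=d\ln T_i/ds$ lies in $[1,4/3]$.

**Lemma 2.** At every root,
$$1-\frac{\sqrt y}2-\frac{17y}{12}\;\le\; j\;\le\;\frac43\Big(1+\frac{\sqrt y}2-\frac{3y}4\Big).\tag{7}$$

By Lemma 1, $T(s)$ increases from $0$ to $\infty$. Thus $s_0$ and $s_1$ exist, and the roots in $[s_0,s_1]$ are exactly those with $y\le4/9$. At these roots, Lemma 2 gives $j\ge\ell(y)+y/12>0$. All of them are therefore strict upward crossings, so there is at most one, and $0\le A\le1$.

The decoder is consequently well defined unless two $o_i$ coincide, some $\mathbf g_i$ vanishes, or all $\mathbf g_i$ are parallel. These cases have probability zero because the last step of Eq. (6) adds Gaussian noise. Each decoder step commutes with permutations, which gives the following statement.

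**Proposition 1.** For all network weights and all $n$, the distribution $Q$ is permutation invariant, and its jets are physical with probability one.

In particular, the jet mass, the total charge and the particle-type fractions are jointly as accurate as the jet-level model.

### B. Phase-space modeling

Many projections would enforce the constraints. Our main result is that this one does so with bounded distortion.

**Theorem 1.** Let $N\ge3$, $m_i\ge0$ and $M>m$. Draw standard normal vectors $\mathbf g_i$ and accept them with probability $A$. Given acceptance, the rest-frame momenta follow $\Phi$ exactly and are independent of $(s,\mathbf K)$. The efficiency $\varepsilon=\mathbb EA$ satisfies
$$\varepsilon\ge\varepsilon_N=\max\left\{\frac1{10},\;\frac34\cdot\frac{1-q/2-3q^2/2}{1+\min(q/2,\,1/12)}\right\},\qquad q=\frac1{\sqrt{N-1}} .\tag{8}$$

**Table II.** Values of Eq. (8), rounded conservatively. They hold for all masses.

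| $N$ | 3 | 13 | 30 | 50 | 128 | $\infty$ |
|---|---|---|---|---|---|---|
| $\varepsilon_N$ | 0.10 | 0.50 | 0.59 | 0.62 | 0.67 | 0.75 |
| $\ln(1/\varepsilon_N)$ | 2.31 | 0.69 | 0.53 | 0.47 | 0.39 | 0.29 |

*Proof.* At fixed $s$, the map $\mathbf g\mapsto\mathbf k$ is a diffeomorphism of $(\mathbb R^3\setminus\{0\})^N$. The momenta have the law
$$C(s)^{-1}e^{-T/e^s}\prod_i\frac{d^3k_i}{2E_i},$$
where $C(s)$ is the normalization. The hypersurface $W=M$ is regular: a vanishing gradient in $\mathbf k$ would require all velocities to be equal, and then $W=m$.

We apply the area formula to the projection of this hypersurface from $(s,\mathbf g)$ to $\mathbf g$. For any $F\ge0$, it gives
$$\mathbb E\sum_{\rm roots}F=\int ds\;\mathbb E\big[\delta(W-M)\,T|j|\,F\big].$$
It also shows that roots with $j=0$ occur with probability zero.

Next, we insert an integral over the total four-momentum and use $\delta(W-M)\,dE\,d^3K=(M/E)\,d^3K$. By Lorentz invariance of Eq. (1), the remaining integral can be evaluated in the rest frame:
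$$\mathbb E\sum_{\rm roots}F=\int d\nu\int d\Phi\,|j|\,F,\qquad d\nu=\frac{VMT\,e^{-T/e^s}}{E\,C(s)}\,ds\,d^3K .\tag{9}$$
Here $E=\sqrt{M^2+\mathbf K^2}$ and $T=E-m$. Neither $\nu$ nor $y$ depends on the rest-frame momenta.

Take $F=f\,\ell(y)/j$ for $y<4/9$ and $F=0$ otherwise, with an arbitrary test function $f\ge0$. Only the root found by the decoder contributes, so
$$\mathbb E[Af]=\int\ell(y)\,d\nu\int f\,d\Phi .$$
This is a product measure, which proves exactness and independence. It also gives $\varepsilon=\int\ell\,d\nu$.

It remains to bound this integral. Appendix C shows that $\nu$ has finite mass $|\nu|$ and that its normalized averages obey
$$\langle\sqrt y\rangle\le q,\qquad\langle\ell\rangle\ge\max\{0.156,\;1-q/2-3q^2/2\}.\tag{10}$$

As $s\to-\infty$, we have $W\to m<M$. As $s\to\infty$, we have $W\to\infty$ almost surely, because $W^2\ge2|\mathbf k_1||\mathbf k_2|(1-\cos\theta_{12})$. Almost every $\mathbf g$ therefore has a root with $j>0$ somewhere on the real line. We use Eq. (9) with $F=\mathbb 1_{j>0}$, together with Lemma 2 and $\sqrt y/2-3y/4\le1/12$, to obtain
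$$1\le\int d\nu\int d\Phi\,\max(j,0)\le\frac43\big[1+\min(q/2,\,1/12)\big]\,|\nu| .$$
Since $\varepsilon=|\nu|\langle\ell\rangle$ and $\frac9{13}\cdot0.156>\frac1{10}$, Eq. (8) follows. ∎

Theorem 1 provides an unweighted generator of massive phase space with expected cost linear in $N$. For the jet model, it bounds the distance between the encoded data and the Gaussian prior.

**Theorem 2.** The decoder maps $\mu$ exactly to $P$, and
$$H:=\mathrm{KL}(\mu\|\mathcal N)\le I+\ln(1/\varepsilon_N).\tag{11}$$

*Proof.* Let $d\mathcal N_A=(A/\varepsilon)\,d\mathcal N$. The measure $\nu$ does not depend on the ordering of the species, so Theorem 1 shows that $D$ maps $\mathcal N_A$ to $\Phi_c$. By the independence statement, the encoder samples the conditional law of $z\sim\mathcal N_A$ given $D(z)$. Hence $D$ maps $\mu$ to $P$, and
$$\frac{d\mu}{d\mathcal N}(z)=\frac{dP}{d\Phi_c}\big(D(z)\big)\,\frac{A(z)}{\varepsilon}.$$
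Averaging the logarithm over $\mu$ and using $A\le1$ proves the bound. ∎

For $N\ge13$, the masses, the discrete labels and the conservation laws together thus cost less than one bit *per jet*. The direct extension of Ref. [7], which would add masses by RAMBO rescaling, has no such bound.

**Proposition 2.** Let $\rho$ be the distribution produced by massive RAMBO before weighting. There is a constant $b>0$ such that the following holds for all large $N$, equal nonzero masses, and $M$ sufficiently close to $m$. Any rejection step that turns $\rho$ into $\Phi$ has efficiency at most $2e^{-bN}$, and $\mathrm{KL}(\Phi\|\rho)\ge bN/2-\ln2$.

*Proof.* Consider the scale-invariant rest-frame observable
$$O=\frac{\sum_i|\mathbf p_i|}{\big(N\sum_i|\mathbf p_i|^2\big)^{1/2}} .$$
As $M\to m$, the rescaled measure $\Phi$ becomes uniform on a sphere in the subspace $\sum_i\mathbf p_i=0$. The observable then has the same law as for Gaussian vectors with their mean subtracted, and it converges in probability to $\sqrt{8/(3\pi)}>0.92$ as $N\to\infty$. Thus $\Phi(O>0.87)\ge1/2$ in the stated regime.

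Under $\rho$, the observable is that of independent isotropic massless momenta with energy density $xe^{-x}$, boosted to their rest frame. Before the boost, its limit is $2/\sqrt6<0.82$. A boost of speed $\beta$ increases it by at most a factor $(1+\beta)/(1-\beta)$. Chernoff bounds for the total energy, the total three-momentum and the lower tail of the sum of squared energies give $\rho(O>0.87)\le e^{-bN}$.

A rejection step of efficiency $\varepsilon$ requires $\rho\ge\varepsilon\Phi$, which proves the first claim. The second follows by coarse-graining the KL divergence to the event $O>0.87$. ∎

By data processing, every encoder for that decoder has $H\ge bN/2-\ln2$ in this regime, even when $I=0$. This is a worst-case separation. Most JetClass jets are far from threshold, where we expect a much smaller gap.

### C. Classifier test

Let $\Delta\mathcal L$ be the excess of the population loss (5) over its minimum among all functions.

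**Theorem 3.** Under assumption (2),
$$\mathrm{KL}(P\|Q)\le\frac{\Delta\mathcal L}2+\frac{\ln(1/\delta)}n\Big(I+\ln\frac1{\varepsilon_N}\Big)+R(\delta).\tag{12}$$
The remainder $R(\delta)$, defined in Appendix D, is independent of the network and of $n$, and it tends to zero as $\delta\to0$. Every classifier between real and generated jets satisfies
$$\mathrm{AUC}\le\frac12+\sqrt{\mathrm{KL}(P\|Q)/6}.\tag{13}$$
For each $c$, the bound (12) can be made arbitrarily small with a finite sum-pooling network and a finite number of steps.

The proof is given in Appendix D. For the full dataset, the chain rule says to average Eq. (12) over $c$ and add the KL divergence of the jet-level model.

Our discretization argument belongs to a known family of information-theoretic analyses [15–17], and we do not claim an optimal step count; see Ref. [18] for that question. The new input is Theorem 2, which transfers such an analysis to constrained jets with a bounded overhead.

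No bound that tends to zero can hold for the raw output of Ref. [1]. Relative to the axis $p_J$, real jets obey
$$\sum_ip_{\mathrm T,i}^{\rm rel}\sin\phi_i^{\rm rel}=0 .$$
The flow of a Lipschitz vector field maps Gaussian noise to a distribution with a density, and the subsequent clipping leaves the angles unchanged. For fixed positive $p_{\mathrm T,i}^{\rm rel}$, the angles solving this equation form a null set. Testing the equation therefore gives $\mathrm{AUC}=1$ for all weights. Massless models [5, 7] are likewise separated perfectly from any jet containing a massive constituent.

These statements concern ideal classifiers. They do not explain the AUC values of 0.681 to 0.829 measured in Ref. [1].

## V. Conclusion

We have extended flow matching for JetClass from 13 features without conservation laws to all 14 features with exact mass shells, four-momentum and composition. This also removes the restriction to massless particles from the momentum-conserving models of Ref. [7], while retaining permutation equivariance and linear cost.

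The main result is the uniform efficiency bound for massive phase space. It limits the information cost of the constraints to $\ln10$ nats for every $N\ge3$, and to one bit for $N\ge13$. It also leads to a guarantee against all classifiers, and it can be used in phase-space Monte Carlo independently of any network.

The improvement lies in what the model can represent and in what can be proved about it. We have not shown that it lowers measured classifier scores, which requires training. The excess loss must be made small in practice, the required network width may grow with $N$, and a rate for $R(\delta)$ needs further assumptions on the data. Restrictions imposed by the jet clustering algorithm must still be learned.

## Appendix A: Temperature dependence of the quantiles

We prove Lemma 1. Set $x=T_i/e^s$ and $\zeta=m_i/e^s$, so that $x$ has density $f(x)\propto\sqrt{x(x+2\zeta)}\,e^{-x}$. Brackets denote averages over $f$ in this appendix. At fixed $T_i$, the $s$-derivative of the logarithm of the normalized density (3) is $x-\langle x\rangle$. Holding the quantile level fixed therefore gives
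$$\lambda\,xf(x)=\int_0^x\big(\langle x\rangle-x'\big)f(x')\,dx' .$$

We have $(xf)'=(b-x)f$, where $b(x)=2-\zeta/(x+2\zeta)$ is nondecreasing and concave, with values in $[3/2,2]$. Integrating over the half-line gives $\langle x\rangle=\langle b\rangle$. Hence
$$(\lambda-1)\,xf(x)=\int_0^x\big(\langle b\rangle-b\big)f\,dx'\ge0,$$
where the sign follows because $b$ is nondecreasing.

For the upper bound, let $\psi=(4/3-\lambda)\,xf$. This function vanishes at $0$ and at $\infty$, and
$$\psi'=\tfrac13\big(4b-x-3\langle b\rangle\big)f .$$
The factor in parentheses is concave, nonnegative at $0$, and tends to $-\infty$. Thus $\psi$ first increases and then decreases, so $\psi\ge0$. ∎

## Appendix B: Temperature dependence of the jet mass

We prove Lemma 2. At a root, write $(\gamma,\mathbf U)=(E,\mathbf K)/M$ and $B=E-M=yT$. Let $t_i\ge0$ be the rest-frame kinetic energies, which sum to $t$. Define $\theta_i=E_i/(E_i+m_i)\in[1/2,1]$.

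The mass-shell condition gives $dE_i/ds=\lambda_iT_i$ and $d\mathbf k_i/ds=\lambda_i\theta_i\mathbf k_i$. Therefore
$$\frac{dW}{ds}=\sum_i\lambda_i\big(\gamma T_i-\theta_i\,\mathbf U\cdot\mathbf k_i\big).$$
We substitute the identities
$$\mathbf U\cdot\mathbf k_i=\gamma E_i-m_i-t_i,\qquad T_i-\theta_iE_i=-(1-\theta_i)m_i,\qquad(2\theta_i-1)m_i=(1-\theta_i)T_i$$
to obtain
$$\frac{dW}{ds}=\sum_i\lambda_i\big[\theta_it_i+(1-\theta_i)T_i\big]-(\gamma-1)\sum_i\lambda_i(1-\theta_i)m_i .$$
Let $S=\sum_i[\theta_it_i+(1-\theta_i)T_i]$. Lemma 1 and $(\gamma-1)m\le B$ imply
$$S-\tfrac23B\le\frac{dW}{ds}\le\tfrac43S .\tag{B1}$$

Now $S=t+\sum_i(1-\theta_i)(T_i-t_i)$ and $\sum_i(T_i-t_i)=B$. With $\Delta=\sum_i|T_i-t_i|$, the positive differences sum to $(\Delta+B)/2$ and the negative ones to $-(\Delta-B)/2$. Since $0\le1-\theta_i\le1/2$,
$$t+\frac{B-\Delta}4\le S\le t+\frac{B+\Delta}4 .\tag{B2}$$

Let $\mathbf p_i$ be the rest-frame momenta and $\eta$ the rapidity of the boost. In terms of the components along the boost,
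$$T_i-t_i=\tanh(\eta/2)\,(k_{i\parallel}+p_{i\parallel}),\qquad\tanh^2(\eta/2)=\frac B{E+M}.$$
The Cauchy–Schwarz inequality gives $\sum_i|\mathbf k_i|\le\sqrt{T(E+m)}$ and $\sum_i|\mathbf p_i|\le\sqrt{t(M+m)}$. Both are at most $\sqrt{T(E+M)}$, so $\Delta\le2T\sqrt y$. With $t=(1-y)T$, Eq. (B2) becomes
$$\Big|\frac ST-1+\frac{3y}4\Big|\le\frac{\sqrt y}2 .$$
Inserting this into Eq. (B1) yields Eq. (7). ∎

## Appendix C: Distribution of the collective motion

We prove Eq. (10). Up to a constant,
$$C(s)\,e^{-3Ns/2}=\prod_i\int_0^\infty\sqrt{x(e^sx+2m_i)}\;e^{-x}dx,$$
which is nondecreasing in $s$. Define
$$\omega(T)=\int\frac{e^{-T/e^s}}{C(s)}\,ds .$$
This integral is finite because $C(s)$ is bounded below by a positive multiple of $e^{2Ns}$. Shifting $s$ by $\ln T$ shows that $T^{3N/2}\omega(T)$ is nonincreasing.

We have $d^3K/E=4\pi\sqrt{B(B+2M)}\,dB$, together with $B=yT$, $T=t/(1-y)$ and $dB=T^2dy/t$. The density of $y$ under $\nu$ is therefore proportional to
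$$y^{1/2}(1-y)^{3N/2-4}\times\Big[T^{3N/2}\omega(T)\sqrt{1+(2M-t)/T}\Big].$$
The bracket is bounded and nonincreasing in $y$, so $|\nu|<\infty$ for $N\ge3$. Multiplying a density by a nonincreasing function cannot raise the mean of an increasing function. Thus $y$ is stochastically smaller than a $\mathrm{Beta}(3/2,\,3N/2-3)$ variable, whose mean is $1/(N-1)=q^2$. This gives $\langle y\rangle\le q^2$, $\langle\sqrt y\rangle\le q$ and $\langle\ell\rangle\ge1-q/2-3q^2/2$.

For the same reason, $y$ is stochastically smaller than a $\mathrm{Beta}(3/2,3/2)$ variable. We substitute $y=x^2$ and use $\sqrt{1-x^2}\ge1-3x^2/5$ on $[0,2/3]$. Since $\ell$ is nonincreasing,
$$\langle\ell\rangle\ge\frac{16}\pi\int_0^{2/3}x^2\Big(1-\frac{3x^2}5\Big)\Big(1-\frac x2-\frac{3x^2}2\Big)dx>0.156 .\qquad∎$$

## Appendix D: Error of the generated distribution

We prove Theorem 3. Let $Y_r$ be a Brownian bridge from $0$ to $Z\sim\mu$ on $[0,1]$, and define
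$$u_r=\frac{\mathbb E[Z\mid Y_r]-Y_r}{1-r},\qquad\varphi(r)=\tfrac12\mathbb E|u_r|^2 .$$
We use the following result [19]. If $H=\mathrm{KL}(\mu\|\mathcal N)$ is finite, then $Y$ is a Markov process with drift $u_r$, this drift is a martingale on $[0,1)$, and $\int_0^1\varphi\,dr=H$. In particular, $\varphi$ is nondecreasing, and
$$R(\delta):=\int_{1-\delta}^1\varphi\,dr\to0\qquad(\delta\to0).$$

**Decomposition.** The pair $(Z,Y_r)$ has the law of $(Z,\sqrt rZ_r)$, and $Z=\sqrt rZ_r+\sqrt{1-r}\,V_r$. Hence $u_r=\mathbb E[V_r\mid Z_r]/\sqrt{1-r}$. Writing $\hat u_k=\hat v_k/\sqrt{1-r_k}$, orthogonality of conditional expectations gives
$$\Delta\mathcal L=\sum_kh_k\,\mathbb E|\hat u_k-u_{r_k}|^2 ,$$
which we may assume to be finite.

Relative to a Gaussian random walk with step variances $h_k$, the sequence $(Y_{r_k})$ has density $(d\mu/d\mathcal N)(Y_1)$. The chain (6) has density $\exp\sum_k(\hat u_k\cdot\Delta Y_k-h_k|\hat u_k|^2/2)$, where $\Delta Y_k$ denotes the increments. The bridge satisfies $\mathbb E[\Delta Y_k\mid Y_{r_k}]=h_ku_{r_k}$. The KL divergence between the two sequences is therefore
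$$H-\sum_kh_k\,\mathbb E\big[\hat u_k\cdot u_{r_k}-\tfrac12|\hat u_k|^2\big]=\frac{\Delta\mathcal L}2+\sum_{k=0}^nb_k,$$
with $b_k=\int_{r_k}^{r_{k+1}}[\varphi(r)-\varphi(r_k)]\,dr$. Decoding the endpoints cannot increase this divergence.

**Discretization.** The last term obeys $b_n\le R(\delta)$. For the others, define
$$G(r)=\int_0^r\varphi\,dr'+(1-r)\varphi(r),$$
which lies in $[0,H]$ because $\varphi$ is nondecreasing. For $k<n$ we have $h_k=\kappa(1-r_k)$ with $\kappa=1-\delta^{1/n}$, and $b_k\le h_k[\varphi(r_{k+1})-\varphi(r_k)]$. It follows that
$$G(r_{k+1})-G(r_k)=b_k+(1-r_{k+1})\big[\varphi(r_{k+1})-\varphi(r_k)\big]\ge b_k/\kappa .$$
Summing gives $\sum_{k<n}b_k\le\kappa H\le H\ln(1/\delta)/n$. Together with Theorem 2, this proves Eq. (12).

**Classifiers.** Let $U$ be the quantile level of a classifier score in its distribution under $Q$, with ties broken at random. Then $U$ is uniform on $[0,1]$ under $Q$, and $\mathrm{AUC}=\mathbb E_PU$. For every $a>0$, the Donsker–Varadhan inequality gives
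$$a\big(\mathrm{AUC}-\tfrac12\big)\le\mathrm{KL}(P\|Q)+\ln\frac{\sinh(a/2)}{a/2}\le\mathrm{KL}(P\|Q)+\frac{a^2}{24}.$$
Optimizing over $a$ yields Eq. (13).

**Attainability.** First choose $\delta$ and then $n$ so that the last two terms of Eq. (12) are small. Since $\mu$ is permutation invariant, the finitely many optimal velocities are equivariant, and they are square integrable. By density and symmetrization, they can be approximated in $L^2$ by bounded continuous equivariant functions. ReLU networks built from pointwise layers and sum pooling approximate every continuous equivariant function uniformly on a cube [20]. Taking a large cube and clipping the outputs, which ReLU layers can do, makes $\Delta\mathcal L$ arbitrarily small. ∎
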